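\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newenvironment{proof}{\noindent{\scshape Proof.}}{\hspace{2mm}$\square$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1} --}

\title{The critical degree for the invasion of interacting patches \\ subject to an Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Lanchier's multi-patch model, in which neighboring patches exchange individuals and each local population is subject to a strong Allee effect. Simulations led to the conjecture that the critical Allee threshold depends on the initial density when the degree of the network is large, and does not when the degree is small. We determine the transition between these two regimes for long range dispersal on the torus, in every dimension $d$. With $N$ patches and degree $D\to\infty$, it takes place when $D$ is of order $(\ln N)^{2/(d+2)}$. Below this scale the critical value is one half, above it the critical value is the initial density, and on this scale it follows a continuous curve given by a variational formula. We also show that a single occupied patch can invade for any threshold below one half when the range is large. The probability that it does is exponentially small in $D^{1+d/2}$, with a rate given by the same formula.
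\end{abstract}

\section{Introduction}

A population has a strong Allee effect if it declines whenever its density is below some threshold. To find out how a dispersal network changes the fate of such a population, Lanchier \cite{L} extended the two-patch model of \cite{KL} to any connected graph. Each vertex $x$ carries a density $\eta_t(x)\in[0,1]$. The parameters are the Allee threshold $\theta\in(0,1)$ and the migration factor $\mu\in(0,1/2]$, and there are two kinds of updates.
\begin{itemize}
\item {\bf Mixing events} -- At rate one for each edge $xy$, the densities $\eta(x)$ and $\eta(y)$ are replaced with $(1-\mu)\eta(x)+\mu\eta(y)$ and $(1-\mu)\eta(y)+\mu\eta(x)$.
\item {\bf Local events} -- At rate one for each vertex $x$, the density $\eta(x)$ is replaced with 1 if it exceeds $\theta$ and with 0 if it is less than $\theta$. A fair coin settles ties.
\end{itemize}
On a finite graph the process ends in the configuration 1 (expansion) or in the configuration 0 (extinction). Starting from one occupied patch, it is proved in \cite{L} that expansion has vanishing probability on large complete graphs, and probability bounded from below on rings if $\theta<\mu^2(1-\mu)^{1140}$. Starting from a density $\rho$ of occupied patches, simulations on rings with several dispersal ranges suggested that the critical value of $\theta$ is $1/2$ for small degrees and $\rho$ for large degrees. This raises two questions: how large the degree has to be, and what happens in between. We answer both for the graphs that were simulated and for their analogs in all dimensions.

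The mechanism is nucleation. When the degree $D$ is large, the densities follow McKean's equation $\partial_tu=\Delta u+\ind\{u>\theta\}-u$ \cite{M}, with about $D^{1+d/2}$ patches per unit volume. If $\rho<\theta<1/2$, a uniform density $\rho$ dies out while a large occupied droplet spreads. The outcome depends on whether the habitat is large enough for a fluctuation to produce such a droplet before the population disappears.

Nucleation has been proposed as a theory of ecological invasion \cite{KC,LBS}, and a similar competition between volume and rarity governs bootstrap percolation \cite{AL}. Other patch models with an Allee effect are studied in \cite{B,FL}. Deducing the fate of a particle system from a reaction-diffusion equation goes back to Durrett and Neuhauser \cite{DN}, and large deviations for rapidly stirred spin systems, in bounded volume and time, to \cite{JLV}. Without local events the model is an averaging process, for which we refer to \cite{AlL,S}.

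The present problem has two further difficulties. The volume is exponentially large and the time horizon is unbounded, so the torus contains many failed droplets. In addition, the equation that describes large deviations has no comparison principle: a droplet can grow out of a single point at finite cost, even though the empty configuration is absorbing.

\section{Main results}

Fix $d\ge1$ and $\mu$. The network is the torus $(\Z/L\Z)^d$, $L>2R$, in which $x\sim y$ when $0<\|x-y\|_\infty\le R$. It has $N=L^d$ vertices and degree $D=(2R+1)^d-1$. The distance that individuals travel between two local events, and the corresponding number of patches, are
\[
\ell:=\Big(\frac\mu2\sum_{y\sim0}y_1^2\Big)^{1/2}\qquad\hbox{and}\qquad n:=\ell^d\sim(\mu/24)^{d/2}\,D^{1+d/2}.
\]
For $\rho\in(0,1)$, let $p(\theta,\rho)$ be the probability of expansion when the patches start independently in state 1 with probability $\rho$ and in state 0 otherwise. By convention, $\rho=0$ refers to the process that starts with the origin in state 1 and all other patches in state 0.

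\head{The nucleation cost} A \emph{profile} is a measurable function from $\R^d$ to $[0,1]$. The space $\mathcal X$ of profiles, with the weak-$*$ topology of $L^\infty$, is compact and metrizable. Let
\[
\Phi(g):=g\ln g-g+1,\qquad h_\rho(u):=\Big(u\ln\frac u\rho+(1-u)\ln\frac{1-u}{1-\rho}\Big)\ind\{u>\rho\},
\]
so that $h_0(u)=\infty$ for $u>0$. A \emph{$\theta$-path} consists of a continuous map $t\mapsto u(t)\in\mathcal X$ and a function $g(t,x)\ge0$ with $\iint\Phi(g)<\infty$ such that, in the sense of distributions,
\[
\partial_tu\ \le\ \Delta u+g\,(\ind\{u\ge\theta\}-u).
\]
Here $g$ represents the rate at which local events actually occur. The path \emph{invades} if there are arbitrarily large balls on each of which $u(t)\ge\theta$ for some $t$. For $0\le\rho<\theta<1/2$, let $J_\rho(\theta)$ be the infimum of the cost
\[
I_\rho(u,g):=\int h_\rho(u(0,x))\,dx+\int_0^\infty\!\!\int\Phi(g(t,x))\,dx\,dt
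\]
over all invading $\theta$-paths on $[0,\infty)$. The function $J_\rho$ does not depend on $\mu$, and we will see that it is positive, finite and strictly increasing. For $\kappa\in[0,\infty]$ and $0<\rho<1/2$, set
\[
\theta_c(\rho,\kappa):=\sup\,\{\theta\in(\rho,1/2):J_\rho(\theta)\le\kappa\},\qquad\hbox{with }\sup\varnothing:=\rho.
\]
Set also $\theta_c(1/2,\kappa):=1/2$ and $\theta_c(1-\rho,\kappa):=1-\theta_c(\rho,\kappa)$.

\begin{theor}\label{main} --
Let $\rho\in(0,1)$. Assume that $R\to\infty$, $N/n\to\infty$ and $(\ln N)/n\to\kappa\in[0,\infty]$. Then
\[
p(\theta,\rho)\to1\quad\hbox{if }\theta<\theta_c(\rho,\kappa),\qquad p(\theta,\rho)\to0\quad\hbox{if }\theta>\theta_c(\rho,\kappa).
\]
The function $\kappa\mapsto\theta_c(\rho,\kappa)$ is continuous and monotone, with $\theta_c(\rho,0)=\rho$ and $\theta_c(\rho,\infty)=1/2$. If $\rho\ne1/2$, it differs from $\rho$ for every $\kappa>0$.
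\end{theor}
The condition $N/n\to\infty$ is automatic when $\kappa>0$. Thus the critical degree has order $(\ln N)^{2/(d+2)}$, which is $(\ln N)^{2/3}$ for the rings simulated in \cite{L}. The next result measures how much long range dispersal harms a species that has just arrived.

\begin{theor}\label{single} --
If $\theta\ge1/2$ then $p(\theta,0)\le1/N$. If $\theta<1/2$ then, as $R\to\infty$ and $N/n\to\infty$,
\[
0<J_0(\theta-)\le\liminf\frac{-\ln p(\theta,0)}n\le\limsup\frac{-\ln p(\theta,0)}n\le J_0(\theta+)<\infty.
\]
In particular, $p(\theta,0)=\exp(-(J_0(\theta)+o(1))\,n)$ for all but countably many $\theta<1/2$.
\end{theor}
There is no upper bound on $N$ in this statement. For every $\theta<1/2$ and every large range, the probability of invasion therefore stays bounded from below as $N\to\infty$.

\head{Degree versus geometry} Two complements show that the degree alone does not determine the critical value. The first one is a by-product of our proofs.

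\begin{theor}\label{fixed} --
For each $\theta\ne1/2$ there is $R_0$ such that, for every fixed $R\ge R_0$ and every $\rho\in(0,1)$, we have $p(\theta,\rho)\to\ind\{\theta<1/2\}$ as $N\to\infty$.
\end{theor}
The second one is elementary. Let ${\rm gap}(G)$ be the smallest positive eigenvalue of the unnormalized Laplacian of a finite connected graph $G$.

\begin{theor}\label{gap} --
Let $\rho\in(0,1)$. Along any sequence of graphs with ${\rm gap}(G)\to\infty$, the probability of expansion tends to 1 if $\theta<\rho$ and to 0 if $\theta>\rho$.
\end{theor}
When the degree grows slowly, the critical value is thus $\rho$ on expanders but $1/2$ on tori. All these results are asymptotic in the degree. We do not prove that the critical value is exactly $1/2$ for a fixed range, since $R_0$ depends on $\theta$.

\section{Preliminary results}

We collect here the microscopic estimates used later. Configurations are viewed as periodic functions on $\Z^d$, sums run over the torus, and $\Lambda(k):=[-k,k]^d\cap\Z^d$. The constants $c,C>0$ do not depend on $R$ or $L$.

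In Lemmas \ref{poincare}, \ref{limit} and \ref{typical}, the edges ring at a general rate $\gamma\in(0,1]$ and $\ell^2$ is multiplied by $\gamma$, so that $\ell^2\asymp\gamma DR^2$ and still $n=\ell^d$. The constants do not depend on $\gamma$. Elsewhere $\gamma=1$, in which case $R\le D=O(n^{2/3})$. The words ``for $n$ large'' always mean that $\ell/R$ and $L/\ell$ exceed some constant.

We use three basic facts from \cite{L}. The probability of expansion is nonincreasing in $\theta$. The process $1-\eta_t$ is the model with threshold $1-\theta$. Expansion, respectively extinction, is certain once all the densities are above, respectively below, $\theta$.

\head{Influence paths} Construct the process from Poisson clocks on the edges and vertices. An influence path moves forward in time and may cross an edge when it rings. The state of $x$ at time $t$ is determined by the paths that end at $(x,t)$. If they all start from states at most $\theta/2$, then $\eta_t(x)\le\theta/2$. If they all start from states at least $1/2>\theta$, then $\eta_t(x)\ge1/2$. The expected number of paths with $k$ jumps during $[0,t]$ that start, or end, at $x$ is $(Dt)^k/k!$. Hence
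\begin{equation}\label{speed}
P(\hbox{some path from, or to, $x$ travels a distance $s$ during }[0,t])\le e^{-s/R}\quad\hbox{for }s\ge8DRt,
\end{equation}
where distance is measured in the supremum norm.

\head{Dissipation} Let $Af(x):=\gamma\mu\sum_{y\sim x}(f(y)-f(x))$. A \emph{weight} is either $\omega\equiv1$ or the periodization of $\exp(-(1+\beta^2|x-x_0|^2/\ell^2)^{1/2})$, where $\beta\in(0,1]$. For $R\le\ell$, weights satisfy $\omega(x)\le e^{\beta|x-y|/\ell}\omega(y)$ and, by Taylor's formula, $A\omega\le C\beta^2\omega$. Put $\omega_{xy}:=\omega(x)+\omega(y)$ and
\[
\mathcal E(\eta):=\gamma\sum_{xy}\omega_{xy}\,(\eta(x)-\eta(y))^2,\qquad\bar\eta(x):=\hbox{average of $\eta$ over }x+\Lambda(\ep\ell).
\]

\begin{lemma}\label{poincare} --
If $R/\ell\le\ep\le1$ then $\sum\omega\,(\eta-\bar\eta)^2\le C\ep^2\mathcal E(\eta)$. Moreover, the increment of $\sum\omega\eta^2$ at a mixing event on $xy$ is at most
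\begin{equation}\label{mix}
\omega_{xy}\big[-c\,(\eta(x)-\eta(y))^2+C\beta^2(R/\ell)^2(\eta(x)^2+\eta(y)^2)\big].
\end{equation}
\end{lemma}
\begin{proof}
Let $q(z):=\sum_x\omega(x)(\eta(x+z)-\eta(x))^2$. Each $z\in\Lambda(R)$ is the sum of two vectors of $\Lambda(R)$ in at least $2^{-d}D$ ways. Averaging the triangle inequality over these gives $q(z)\le C\mathcal E/(\gamma D)$. Each $z\in\Lambda(\ep\ell)$ is the sum of $\lceil\ep\ell/R\rceil$ vectors of $\Lambda(R)$, and $\omega$ changes by a bounded factor along the way. Thus $q(z)\le C(\ep\ell/R)^2\mathcal E/(\gamma D)\le C\ep^2\mathcal E$, and the first claim follows from Jensen's inequality.

If $\eta'$ is the configuration after the mixing event, the increment equals
\[
-2\mu(1-\mu)\,\omega(y)(\eta(x)-\eta(y))^2+(\omega(x)-\omega(y))(\eta'(x)^2-\eta(x)^2).
\]
The last term is at most $C\beta(R/\ell)\,\omega_{xy}|\eta(x)-\eta(y)|(\eta(x)+\eta(y))$, so Young's inequality gives \eqref{mix}.
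\end{proof}

Call $x$ \emph{crowded} if $\bar\eta(x)>\theta/2$, and let $\mathcal L$ be the generator of the process.

\begin{lemma}\label{lyap} --
Given $\theta$, there are $\ep,\beta>0$ such that, for $n$ large, $V:=\sum\omega\,(\eta+\eta^2)$ satisfies
\[
\mathcal LV\le-V/2+2\sum_{x\ {\rm crowded}}\omega(x).
\]
\end{lemma}
\begin{proof}
Local events contribute at most $-V+2\sum\omega\ind\{\eta\ge\theta\}$. By \eqref{mix} and the bound on $A\omega$, mixing events contribute at most $C\beta^2V-c\,\mathcal E$. At a site that is not crowded, $\ind\{\eta\ge\theta\}\le4\theta^{-2}(\eta-\bar\eta)^2$. Now apply Lemma \ref{poincare} with $\ep$ and $\beta$ small.
\end{proof}

\head{Proof of Theorem \ref{gap}} By symmetry we may assume that $\rho<\theta$. Fix $b\in(\rho,\theta)$ and let $\sigma$ be the first time at which the mean density exceeds $b$. Let $X_t$ count the local events up to time $t\wedge\sigma$ at vertices in a state at least $\theta$. Each of them raises $\sum\eta^2$ by at most one, while a mixing event lowers it by at least $\mu(\eta(x)-\eta(y))^2$. Therefore
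\[
(\theta-b)^2\,{\rm gap}(G)\,EX_t\le E\int_0^{t\wedge\sigma}\sum_{xy}(\eta_s(x)-\eta_s(y))^2\,ds\le\frac{N+EX_t}\mu,
\]
and $EX_\infty=o(N)$. Up to time $\sigma$ the total mass increases by at most $X_\infty$. Hence $P(\sigma<\infty)\to0$. \hfill$\square$

\head{Proof of Theorem \ref{single} for $\theta\ge1/2$} Run the $N$ processes started from the $N$ single patches with the same clocks. When two of them are tied at a local event, give them opposite coins. Both kinds of events keep the sum of these processes at most one at every vertex. So at most one of them expands, and they all have the same probability of doing so. \hfill$\square$

\section{The process on the macroscopic scale}

In this section we identify the limits of the process under any law whose relative entropy is $O(n)$. This gives both large deviation bounds, as in the weak convergence method \cite{BDM}.

Consider a law $Q$ under which the clocks have predictable intensities $\gamma\alpha(t,xy)$ and $g(t,x)$. Let $s(t,x)$ be the conditional probability that a local event at $(t,x)$ results in state 1, so that $\ind\{\eta>\theta\}\le s\le\ind\{\eta\ge\theta\}$. Suppose that $P$ has intensities $\gamma$ and $\lambda(t,x)$ and fair coins. By Girsanov's theorem for point processes \cite{J,Le}, every $Q$ with finite relative entropy $H(Q|P)$ has the above form, and
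\begin{equation}\label{girsanov}
H(Q|P)\ge H_0+E_Q\int_0^\infty\Big(\gamma\sum_{xy}\Phi(\alpha)+\sum_x\lambda\,\Phi(g/\lambda)\Big)dt.
\end{equation}
Here $H_0$ is the relative entropy of the initial laws, and equality holds if the coins remain fair. We also use the standard relations
\begin{equation}\label{entropy}
H(P(\,\cdot\,|B)\,|\,P)=-\ln P(B),\qquad-Q(B)\ln P(B)\le H(Q|P)+\ln2,
\end{equation}
and the elementary bounds
\begin{equation}\label{phi}
(g-1)^2\le2(1+g)\Phi(g),\qquad|g-1|\le\delta+C_\delta\Phi(g)\quad\hbox{for all }\delta>0.
\end{equation}
The \emph{profile of $\eta$ at $x$} is the function $z\mapsto\eta(x+\lfloor\ell z\rfloor)$.

\begin{lemma}\label{limit} --
Let $\ell/R\to\infty$ and $L/\ell\to\infty$, and let $Q_n$ be laws such that
\[
E_{Q_n}\int_0^\infty\Big(\gamma\sum\Phi(\alpha)+\sum\Phi(g\vee1)\Big)dt=O(n).
\]
Let $t_n\equiv0$ or $t_n\to\infty$. Put $u_n(t,z):=\eta_{t_n+t}(\lfloor\ell z\rfloor)$ and define $g_n$ and $s_n$ likewise. Along a subsequence and on a suitable probability space, the following holds almost surely on the time interval $[0,\infty)$, respectively $\R$.
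\begin{itemize}
\item $u_n\to u$ in $L^2_{\rm loc}$ of space-time and, locally uniformly in time, in $\mathcal X$.
\item $g_n\to g$ and $g_ns_n\to gs$ weakly in $L^1_{\rm loc}$.
\item The map $t\mapsto u(t)\in\mathcal X$ is continuous and
\begin{equation}\label{pde}
\partial_tu=\Delta u+g\,(s-u),\qquad0\le s\le\ind\{u\ge\theta\}.
\end{equation}
\end{itemize}
If $H(Q_n|P)\le(\kappa+o(1))n$, where $P$ has $\lambda\equiv1$, then $E\iint\Phi(g)\le\kappa$. If in addition $t_n\equiv0$ and $P$ has the initial law with parameter $\rho$, then $EI_\rho(u,g)\le\kappa$.
\end{lemma}
\begin{proof}
Work on a bounded time interval, with the weight centered at 0 with $\beta=1$. This weight is bounded and has total mass $O(n)$, so $\sum\omega\eta^2=O(n)$. By \eqref{phi}, the expected increase of $\sum\omega\eta^2$ due to local events is $O(n)$. The same holds for the positive term in \eqref{mix}, because $\gamma D(R/\ell)^2\le C$. The expected dissipation is therefore $O(n)$. Since $\Phi(\alpha)\ge c$ for $\alpha\le1/2$, we get
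\begin{equation}\label{energy}
E\int\gamma\sum_{xy}(1+\alpha)\,\omega_{xy}\,(\eta_t(x)-\eta_t(y))^2\,dt=O(n).
\end{equation}
Let $\varphi\in C_c^\infty(\R^d)$ and let $\varphi_n(x)$ be its average over the cell $(x+[0,1)^d)/\ell$. The drift of $\int u_n\varphi$ is
\[
\frac1n\sum\eta\,A\varphi_n+\int g_n(s_n-u_n)\varphi+\frac{\gamma\mu}n\sum_{xy}(\alpha-1)(\eta(y)-\eta(x))(\varphi_n(x)-\varphi_n(y)).
\]
The first term is $\int u_n\Delta\varphi+o(1)$ by the definition of $\ell$. We have $|\varphi_n(x)-\varphi_n(y)|\le C(R/\ell)\omega_{xy}$. By \eqref{phi}, \eqref{energy} and the Cauchy--Schwarz inequality, the absolute value of the last term thus has expected time integral $O(R/\ell)$. The martingale part has variance $O(1/n)$. Hence, in probability and uniformly in $t$ and $t'$,
\begin{equation}\label{weak}
\int(u_n(t)-u_n(t'))\varphi=\int_{t'}^t\!\int\big(u_n\Delta\varphi+g_n(s_n-u_n)\varphi\big)+o(1).
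\end{equation}
The integrals of $\Phi(g_n)$ over compact sets are tight and $\Phi$ is superlinear. So \eqref{weak} shows that $u_n$ is tight as an $\mathcal X$-valued process, with continuous limits. Apply Skorokhod's theorem to $u_n$, the measures with densities $g_n$ and $g_ns_n$, the local integrals of $\Phi(g_n)$, and the energies $n^{-1}\int\mathcal E\,dt$ over bounded intervals. Then $g_n$ is almost surely locally uniformly integrable, which gives the weak convergences.

By Lemma \ref{poincare}, $u_n$ is locally within $O(\ep)$ in $L^2$ of its averages over cubes of side $2\ep$, and these averages converge pointwise. Thus $u_n\to u$ in $L^2_{\rm loc}$. It follows that $g_nF(u_n)\to gF(u)$ weakly for every continuous $F$. Taking $F(u)=u$ in \eqref{weak}, and then letting $F$ decrease to $\ind_{[\theta,1]}$, gives \eqref{pde}.

The bound on $\iint\Phi(g)$ follows from \eqref{girsanov}, convexity and Fatou's lemma. If $\rho=0$ then $u(0)=0$. If $\rho>0$, take nonnegative test functions $\varphi^1,\ldots,\varphi^k$ and let
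\[
X:=\max_i\Big[\int u_n(0)\varphi^i-\frac1n\sum\ln(1-\rho+\rho e^{\varphi^i_n})\Big].
\]
Then $E_Pe^{nX}\le k$, so $E_{Q_n}X\le(H_0+\ln k)/n$. Let $n\to\infty$ and then exhaust a countable dense family of test functions. This gives $E\int h_\rho(u(0))\le\liminf H_0/n$, which completes the proof.
\end{proof}

\section{The nucleation cost}

This section is deterministic. Suppose that $y$ is bounded and weakly continuous in time, and that $\partial_ty\le\Delta y+f$ with $f\in L^1+L^\infty$. Kato's inequality and Duhamel's formula give
\begin{equation}\label{kato}
y_+(t)\le e^{(t-t')\Delta}y_+(t')+\int_{t'}^te^{(t-s)\Delta}(f\ind\{y>0\})(s)\,ds\quad\hbox{for }t'<t.
\end{equation}
(Mollify in space, compose with smooth convex approximations of the positive part, and pass to the limit.) Duhamel's formula also provides $C_0=C_0(d)$ with the following property: if $0\le v\le1$ and $|\partial_tv-\Delta v|\le1$ during one unit of time, then $v$ is $C_0$-Lipschitz in space at the end of it.

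\head{A smooth equation} Given $0<a<b<1/2$, choose a smooth nondecreasing $\chi$ that equals 0 on $(-\infty,a]$, equals 1 on $[b,\infty)$, and has a single fixed point in $(0,1)$. Let $S_t$ be the semiflow of
\begin{equation}\label{smooth}
\partial_tv=\Delta v+\chi(v)-v.
\end{equation}
This equation has a comparison principle. For $t>0$, the map $S_t$ is continuous from $\mathcal X$ to the topology of locally uniform convergence, by parabolic compactness and uniqueness.

We use a theorem of Aronson and Weinberger \cite[Section 6]{AW}: for a bistable reaction term with positive integral over $[0,1]$, and any level above its middle zero, the solutions that start at least at this level on a large enough ball tend to 1. Here the integral is at least $1/2-b$. So there is a closed ball $B_K$ centered at 0 such that
\begin{equation}\label{aw}
S_t(b\,\ind_{B_K})\to1\quad\hbox{locally uniformly as }t\to\infty.
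\end{equation}
Note that the solutions of \eqref{smooth} are $a$-paths with $g\equiv1$.

\head{Erasing an error} The next lemma replaces the missing comparison principle. An error of mass $m$ could a priori grow by a factor exponential in $M$. The lemma shows that erasing it on cubes of total volume $O(m)$ prevents this growth.

\begin{lemma}\label{erase} --
Let $\delta,M>0$, $T\le\infty$, $\tau:=\delta/(6M)$ and $0<r\le\sqrt\tau$. Let $y_0(x)$ and $f(t,x)$ be nonnegative with $m:=\|y_0\|_1+\|f\|_1<\infty$. There is a set $\mathcal D$ of at most $C(d)\,m/(\delta r^d)$ pairs $(k,U)$, with $k$ an integer in $[1,T/\tau]$ and $U$ a cube of the grid $r\Z^d$, for which the following holds. Suppose that $y\ge0$ is bounded, that $y(0)\le y_0$, that $y(k\tau)=0$ on $U$ for all $(k,U)\in\mathcal D$, and that
\begin{equation}\label{error}
y(t)\le e^{(t-t')\Delta}y(t')+\int_{t'}^te^{(t-s)\Delta}\big(f+M\ind\{y\ge2\delta\}\big)(s)\,ds\quad\hbox{for }0\le t'<t\le T.
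\end{equation}
Then $\|y(t)\|_1\le2m$ for all $t\le T$.
\end{lemma}
\begin{proof}
There is $C_1=C_1(d)$ such that, for $z\ge0$ and $t\ge r^2$, the function $e^{t\Delta}z$ is at most $C_1$ times the supremum of the averages of $z$ over the grid cubes. Let $\psi(z):=(M/\delta)(z-\delta)_+$ and let $z$ be the mild $L^1$ solution of
\[
\partial_tz=\Delta z+f+\psi(z),\qquad z(0)=y_0,
\]
modified as follows. At each time $k\tau\le T$ with $k\ge1$, reset $z$ to zero on every grid cube $U$ where its average exceeds $\delta/C_1$, and put $(k,U)$ in $\mathcal D$. The function $\psi$ is Lipschitz, nondecreasing and at least $M\ind_{[2\delta,\infty)}$. Gronwall's lemma on successive intervals therefore gives $y\le z$.

Let $m_{-1}:=0$, $m_0:=\|y_0\|_1$, and let $m_k$ and $f_k$ be the integrals of $f+\psi(z)$ and of $f$ over the $k$th time interval. For $t\in[k\tau,(k+1)\tau]$ we claim that
\[
\|(z(t)-\delta)_+\|_1\le m_{k-1}+m_k+m_{k+1}.
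\]
For $k\le1$ the right-hand side bounds the whole mass. For $k\ge2$, what is left after the reset at time $(k-1)\tau$ contributes at most $\delta$ to $z(t)$ at each point, and the mass added since then is at most $m_k+m_{k+1}$. This proves the claim.

It follows that $m_{k+1}\le f_{k+1}+(m_{k-1}+m_k+m_{k+1})/6$, and summing gives $\sum_km_k\le2m$. This bounds $\|z(t)\|_1$. It also bounds the total erased mass, to which each pair in $\mathcal D$ contributes at least $\delta r^d/C_1$.
\end{proof}

\begin{lemma}\label{cost} --
On $(\rho,1/2)$, the function $J_\rho$ is positive and $\theta^{-d/2}J_\rho(\theta)$ is nondecreasing. If $\rho>0$ then $J_\rho$ is finite and $J_\rho(\rho+)=0$.
\end{lemma}
\begin{proof}
Let $(u,g)$ be a $\theta$-path and $\delta:=(\theta-\rho)/3$. By \eqref{kato}, the function $y:=(u-\rho-\delta)_+$ satisfies \eqref{error} with $M=2$ and $f=(g-2)_+$. With $y_0=y(0)$ we have $m\le CI_\rho(u,g)$. Take $r=\sqrt\tau$ in Lemma \ref{erase}. If the cost is small enough, then $\mathcal D$ is empty and $\{u(t)\ge\theta\}$ has bounded measure, so the path does not invade. Hence $J_\rho(\theta)>0$.

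For the monotonicity we use a parabolic rescaling, as in the study of sharp thresholds in \cite{Z}. If $(u,g)$ is an invading $\theta$-path and $0<q<1$, then
\[
q^2u(t/q^2,x/q),\qquad g(t/q^2,x/q)
\]
is an invading $q^2\theta$-path whose cost is at most $q^dI_\rho(u,g)$.

Let $\rho>0$. Finiteness follows from \eqref{aw} with $a=\theta$. For the last claim, fix $\rho<a<b<\min(\rho+1/16,1/2)$, and let $\theta=\rho+\delta\le a$. For $t\le1/2$, put
\[
k(t):=\delta+t/4,\qquad q:=k^{d+4}\exp\big(\sqrt{1+|x|^2}-K-2\big),\qquad v:=\theta+k\,(1-q).
\]
Since $k\le1/4$ and $\Delta q\le(d+1)q$, we have $\partial_tv-\Delta v\le1/4-q\le\ind\{v\ge\theta\}-v$. So $v_+$ is a $\theta$-path with $g\equiv1$. At time $1/2$ it exceeds $b$ on $B_K$, so it invades when continued by $S_t$. At time 0 it is at most $\rho+2\delta$, and it is at most $\rho$ outside a ball of radius $O(\ln(1/\delta))$. Its cost is $O(\delta^2\ln^d(1/\delta))$.
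\end{proof}

The finiteness of $J_0$ is proved after Lemma \ref{steer}.

\section{The process on large tori: expansion}

We now prove the lower bounds on the probability of expansion. We first show that a macroscopic droplet takes over the torus, whatever its size. We then construct a change of measure that produces such a droplet at nearly the optimal cost.

Let $a=\theta<b<1/2$, and let $\mathcal F$ be the closed increasing set of the profiles $v$ such that $S_1v\ge b$ on $B_K$. A configuration is \emph{full at $x$} if its profile at $x$ is in $\mathcal F$. For $b'\in(b,1]$ we have $S_1b'\ge b'$. By continuity and monotonicity of $S_1$, there are $K',m'>0$ such that
\begin{equation}\label{full}
\int_{B_{K'}}(b'-v)_+\le m'\quad\hbox{implies that $v$ is in the interior of }\mathcal F.
\end{equation}

\begin{lemma}\label{typical} --
For every open neighborhood $\mathcal N$ of the profile 1, there are $T_1\ge1$, $K_1$ and $c$ for which the following holds for $n$ large. Suppose that $\eta_0$ is full at 0 and that the edges ring at rate $\gamma$. Suppose that the local intensities $\lambda$ are at most 1, and equal to 1 at the sites of $\Lambda(K_1\ell)$ whose state exceeds $\theta$. Then, for each $t\in[T_1,2T_1]$, the profile of $\eta_t$ at 0 is in $\mathcal N$ with probability at least $1-e^{-cn}$.
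\end{lemma}
\begin{proof}
By \eqref{aw} we can choose $T_1$ so that, for $t\ge T_1$, every profile above $S_{t-1}(b\ind_{B_K})$ is in $\mathcal N$. If no $K_1$ and $c$ work, there is a sequence of such processes, with $K_1$, $\ell/R$ and $L/\ell$ tending to infinity, that fail with probability $e^{-o(n)}$ at times converging to some $t\ge T_1$. Condition on failure. Since $\Phi(g\vee1)\le\lambda\Phi(g/\lambda)$ for $\lambda\le1$, Lemma \ref{limit} applies. By \eqref{girsanov} and \eqref{phi}, $g_n-\lambda_n\to0$ in $L^1_{\rm loc}$ in probability.

On $\Lambda(K_1\ell)$ we have $\lambda(s-\eta)\ge\chi(\eta)-\eta$. The limit $u$ is therefore a supersolution of \eqref{smooth} with $u(0)\in\mathcal F$, which forces $u(t)\in\mathcal N$. But the complement of $\mathcal N$ is closed, so failure passes to the limit. This is a contradiction.
\end{proof}

\head{From a droplet to global expansion} The next proof ends with a multiscale induction in the spirit of \cite{BG}. Call $\eta$ \emph{clean} on a set if $\eta\ge1/2$ at every site of that set.

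\begin{lemma}\label{takeover} --
For $n$ large, the process started from a configuration that is full at some site expands with probability at least $1-e^{-cn}$. For fixed large $R$, the process started from a configuration that is clean on $\Lambda(k)$ expands with probability tending to 1 as $k\to\infty$, uniformly in large $L$.
\end{lemma}
\begin{proof}
Take $\ep$ and $\beta$ from Lemma \ref{lyap} for the process $1-\eta$, whose threshold is $1-\theta>1/2$. Choose $\mathcal N$ so that the translates of its elements by vectors of $[-2,2]^d$ are in $\mathcal F$ and have average above $7/8$ on $[-\ep,\ep]^d$. Let $\eta_0$ be full at 0. Applying Lemma \ref{typical} on $\lfloor t/T_1\rfloor$ successive intervals, and moving the center each time, we get
\[
P(\bar\eta_t(x)<3/4)\le te^{-cn}\quad\hbox{for }t\ge T_1\hbox{ and }x\in\Lambda(\ell\lfloor t/T_1\rfloor).
\]
Put $k_0:=\lceil n\ell\rceil$ and $t_0:=8T_1n$. This bound covers $\Lambda(3k_0)$ during $[t_0/2,t_0]$. On that time interval, apply Lemma \ref{lyap} to $1-\eta$, with the weight centered at $x_0\in\Lambda(2k_0)$. We obtain
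\[
E(1-\eta_{t_0}(x_0))\le Cn\,(e^{-t_0/4}+t_0e^{-cn}+e^{-\beta n/2}).
\]
So, for some $c_0\in(0,1/4]$, the configuration $\eta_{t_0}$ is clean on $\Lambda(2k_0)$ with probability at least $1-e^{-c_0n}$.

Now define
\[
B:=\lceil24DRt_0/k_0\rceil+1,\quad M_j:=2^{j+1}B,\quad k_{j+1}:=M_jk_j,\quad t_{j+1}:=(M_j+B)t_j.
\]
Then $t_j/k_j\le3t_0/k_0$, so $(B-1)k_j\ge8DRt_j$. Let $\ep_j$ be the supremum, over the configurations that are clean on $\Lambda(k_j)$, of the probability that $\eta_{t_j}$ is not clean on $\Lambda(2k_j)$. By \eqref{full} and the first step, $\ep_0\le e^{-c_0n}$.

Consider a round of length $t_j$ that starts clean on $\Lambda(ik_j)$, where $1\le i\le3M_j$. The round is won if it ends clean on $\Lambda((i+1)k_j)$. A union bound over the centers in $k_j\Lambda(i-1)$ shows that it is lost with probability at most $(6M_j)^d\ep_j$. By \eqref{speed}, it ends clean on $\Lambda((i-B+1)k_j)$ in any case, except with probability $(7k_{j+1})^de^{-t_j}$. Starting from $i=M_j$, a sequence of $M_j+B$ rounds with at most one loss and no such exception reaches $i\ge2M_j$. By the Markov property,
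\[
\ep_{j+1}\le(2M_j)^2(6M_j)^{2d}\ep_j^2+2M_j(7k_{j+1})^de^{-t_j}.
\]
We have $\ln M_j\le C(j+\ln n)$, $\ln k_{j+1}\le C(j+1)(j+\ln n)$ and $t_j\ge2^jn$. For $n$ large, induction gives $\ep_j\le\exp(-c_0(3/2)^jn)$ for all $j$.

Finally, winning $M_j$ rounds in a row leads from $\Lambda(k_j)$ to $\Lambda(k_{j+1})$. A configuration that is clean on $\Lambda(k_i)$ thus becomes clean on the whole torus, except with probability $\sum_{j\ge i}M_j(6M_j)^d\ep_j$. Both claims follow.
\end{proof}

\head{Planting droplets} Filling a set site by site costs an entropy of order $\ln n$ per site, which is too much. We fill only a tiny cube in this way, and then double its size repeatedly. From now on $P$ is the law of the original process with initial parameter $\rho$, and $R\to\infty$ and $N/n\to\infty$.

\begin{lemma}\label{steer} --
For each $\delta\in(0,1)$ there are $T_1\ge1$ and $C$ with the following property. Let $0<r\le1$, $\tau:=2T_1r^2$ and $T<\infty$. Let $\mathcal D$ be a finite set of pairs $(k,U)$ with $1\le k\le T/\tau$ and $U$ a cube of the grid $r\Z^d$. Let $w_0\ge\rho$ be a profile and let $0\le G(t,x)\le r^{-2}$. Assume that the two integrals below are finite. Then there are laws $Q_n$ with
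\[
\limsup\frac{H(Q_n|P)}n\le\int h_\rho(w_0)+\int_0^T\!\!\int\Phi(G)+C\,|\mathcal D|\,r^d\ln(2/r)
\]
whose limits $w$ in Lemma \ref{limit}, with $t_n\equiv0$, satisfy almost surely $w(0)=w_0$ and
\[
\partial_tw\ge\Delta w+G(\ind\{w>\theta\}-w)\ \hbox{ on }(0,T),\qquad w(k\tau)\ge1-\delta\ \hbox{ on $U$ for }(k,U)\in\mathcal D.
\]
\end{lemma}
\begin{proof}
Choose $\mathcal N$ so that each $v$ in its closure satisfies $v(2\,\cdot)\in\mathcal F$ and, if $v$ is $C_0$-Lipschitz, $v\ge1-\delta$ on $[-1,1]^d$. Take $T_1$ and $K_1$ from Lemma \ref{typical}. Enlarge $K_1$ so that the profiles equal to 1 on $B_{K_1-1}$ are in $\mathcal F$. Let $r_j:=2^{-j}r$, let $j_n$ be the first index with $r_j\le(\ln n)^{-2}$, and let $x_U$ be a site nearest to $\ell$ times the center of $U$. The law $Q_n$ has three ingredients.

\emph{Background.} The initial states are independent Bernoulli variables whose means are the cell averages of $w_0$, except that the origin is in state 1. Up to time $T$, the local intensities are the cell averages $G_n$ of $G$, and the edges at the origin do not ring. The origin thus stays in state 1. By Jensen's inequality, the entropy is at most $n$ times the two integrals, plus $DT+O(1)=o(n)$.

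\emph{Doubling.} For each $k$ that appears in $\mathcal D$, place consecutive stages $j=j_n,\ldots,1,0$ of lengths $T_1r_j^2$, the last of which ends at time $k\tau$. Their total length is at most $2\tau/3$. During stage $j$, for each $(k,U)\in\mathcal D$, raise the local intensity to $r_j^{-2}$ at those sites of $x_U+\Lambda(K_1r_j\ell)$ whose state exceeds $\theta$. The additional entropy per pair is at most
\[
C\sum_j(r_j\ell)^d\,r_j^2\,\Phi(r_j^{-2})\le Cn\,r^d\ln(2/r).
\]

\emph{Seeding.} During the interval of length $n^{-2}$ that precedes stage $j_n$, the background rules are suspended and we proceed as follows. Take a connected set $W$ that contains the origin and the cubes $x_U+\Lambda(K_1r_{j_n}\ell)$, with $|W|=O(n/(\ln n)^2+\ell/R)$.

A site $x$ in state 1 can put a neighbor $y$ in state 1, and return to state 1 itself, through a bounded number of events. Indeed, a mixing event on $xy$ followed by a local event at $x$ restores $x$, because $1-\mu>\theta$, and multiplies $1-\eta(y)$ by $1-\mu$. After a fixed number of repetitions, a local event at $y$ completes the task. So a fixed sequence of $q=O(|W|)$ events puts all of $W$ in state 1. We condition the clocks touching $W$ to produce exactly this sequence. The entropy is at most $2q\ln n+\ln q!+(D+1)|W|/n^2=o(n)$.

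This proves the entropy bound. Next, measure time in units of $r_j^2$ during stage $j$. If the edges at the origin were active, this stage would satisfy the hypotheses of Lemma \ref{typical} around $x_U$, with $\gamma=r_j^2$ and length scale $r_j\ell\gg R$. Silencing these edges has entropy at most $D\tau$. By \eqref{entropy}, a stage that starts full on the scale $r_j\ell$ therefore ends in $\mathcal N$, and hence full on the scale $2r_j\ell$, except with probability
\[
\frac{D\tau+\ln2}{c\,r_j^d\,n}=O\big((\ln n)^{2d}\,n^{-1/3}\big).
\]
Stage $j_n$ starts full because of the seeding, and $j_n=O(\ln\ln n)$. So all stages succeed with probability tending to one. During stage 0 the limit satisfies $|\partial_tw-\Delta w|\le r^{-2}$, so $w(k\tau)$ is $(C_0/r)$-Lipschitz. By the choice of $\mathcal N$, it is at least $1-\delta$ on $U$.

Outside the seeding intervals we have $g_n(s_n-u_n)\ge G_n(\ind\{u_n>\theta\}-u_n)$, since the intensity is raised only at sites above the threshold. The seeding intervals are negligible by uniform integrability. Passing to the limit gives the differential inequality, and the law of large numbers gives $w(0)=w_0$.
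\end{proof}

As a first application, take $\rho=0$, $w_0=0$, $r=1$, $G\equiv1$, $\delta=1/2$ and $T=\tau$, and let the cubes of $\mathcal D$ cover a large ball. By Lemma \ref{limit} and \eqref{full}, the limit is a $\theta$-path of finite cost from 0 to $\mathcal F$. Continued by $S_t$, it invades. Hence $J_0(\theta)<\infty$.

The next lemma also treats paths defined for all $t\in\R$, which we need in the last section. Such a path \emph{emerges from 0} if $\|e^{\tau\Delta}u(t)\|_\infty\to0$ as $t\to-\infty$ for each $\tau>0$. Its cost is $\iint\Phi(g)$.

\begin{lemma}\label{lower} --
Let $0\le\rho<\theta<\theta'<1/2$, $\delta:=(\theta'-\theta)/3$ and $b:=\theta+\delta$. Let $(u,g)$ be an invading $\theta'$-path of finite cost $I$ that either is defined on $[0,\infty)$ or emerges from 0. Then $J_\rho(\theta)\le I$. Moreover, for each $I'>I$ there is $T$ such that, for $n$ large,
\[
P\big(\eta_T\ind_{\Lambda(n^2)}\hbox{ is full at some site}\big)\ge e^{-I'n}.
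\]
\end{lemma}
\begin{proof}
Take $K'$ and $m'$ from \eqref{full} with $b'=\theta'-\delta$. Choose $T$ and $z$ such that $u(T)\ge\theta'$ on $z+B_{K'}$. For $M$ large, let
\[
G:=g\wedge M,\qquad f:=g-G,\qquad\tau:=\delta/(6M),\qquad r:=(\tau/(2T_1))^{1/2},
\]
with $T_1$ as in Lemma \ref{steer}. The key point is that $\Phi(g)\sim g\ln g$, so that
\begin{equation}\label{llogl}
\|f\|_1\ln M\le2\iint_{\{g>M\}}\Phi(g)\ \to\ 0\quad\hbox{as }M\to\infty.
\end{equation}
For a path on $[0,\infty)$, let $w_0:=u(0)\vee\rho$ and $y_0:=0$. For an emerging path, Duhamel's formula bounds $u(t)$ by $e^{\tau\Delta}u(t-\tau)+M\tau$ plus a function of mass at most $\|f\|_1$. So $\|(u(t)-\delta)_+\|_1\le\|f\|_1$ for some $t<T$. Take this $t$ as the new origin of time, and let $w_0:=\rho$ and $y_0:=(u(0)-\delta)_+$. In both cases $m\le2\|f\|_1$.

Let $\mathcal D$ be given by Lemma \ref{erase} and $Q_n$ by Lemma \ref{steer}. Then
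\[
\limsup H(Q_n|P)/n\le I+C\|f\|_1\ln M,
\]
where $C$ depends neither on $M$ nor on $T$. By \eqref{llogl}, we can fix $M$ so that this bound is less than $I'$ and $2m\le m'$. Any limit $w$ satisfies
\[
(\partial_t-\Delta)(u-w)\le f+M\ind\{u\ge\theta',\,w\le\theta\}-G\,(u-w).
\]
By \eqref{kato}, the function $y:=(u-w-\delta)_+$ satisfies \eqref{error}. Also $y(0)\le y_0$, and $y(k\tau)=0$ on $U$ for $(k,U)\in\mathcal D$. Lemma \ref{erase} gives $\|y(T)\|_1\le m'$, so $w(T,z+\cdot)$ is in the interior of $\mathcal F$.

The event in the statement thus has $Q_n$-probability tending to one, and \eqref{entropy} gives the bound on its probability. By Lemma \ref{limit}, some realization of $w$ is a $\theta$-path of cost at most $I'$. Continued by $S_t$ after time $T$, it invades. Hence $J_\rho(\theta)\le I'$ for every $I'>I$.
\end{proof}

\section{The process on small tori: extinction}

In this section we prove the matching upper bounds and then deduce the theorems. We define a set of viable profiles and show that reaching it costs at least the nucleation cost, however slowly this is done. We then show that the population decays exponentially as long as it avoids that set.

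Let $0\le\rho<\theta<1/2$ and $0<\kappa'<J_\rho(\theta-)$. Choose
\[
\rho<\theta''<a<b<\theta\quad\hbox{with}\quad J_\rho(\theta'')>\kappa',
\]
and let $S_t$ and $K$ correspond to these values of $a$ and $b$. Put $\delta:=(\theta-b)/2$ and $T_*:=C_0K/\delta$. A profile $v$ is \emph{viable} if $S_{T_*}v>b$ on $B_K$. The viable profiles form an open set, and $S_tv\to1$ for every $v$ in its closure. Let $\sigma$ be the first time at which the profile of $\eta_t$ at some site is viable.

\begin{lemma}\label{liouville} --
Let $u$ solve \eqref{pde} for all $t\in\R$ with $g\equiv1$. If no translate of $u(t)$ is viable for any $t<0$, then $u(0)=0$.
\end{lemma}
\begin{proof}
We have $u(t)=\int_0^\infty e^{-r}e^{r\Delta}s(t-r)\,dr$, so it suffices to show that $u<\theta$ at negative times. The function $u$ is continuous and $C_0$-Lipschitz in space. Suppose that $u(t_1,x_1)\ge\theta$ with $t_1<0$. For a velocity $\xi$ with $|\xi|\le\delta/C_0$, let
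\[
v(t,x):=u(t_1-T_*+t,\ x_1+x-t\xi)-\delta.
\]
Since $v\ge b$ wherever $s>0$, we have
\[
\partial_tv-\Delta v=s-u-\xi\cdot\nabla u\le\chi(v)-v.
\]
By comparison, $S_{T_*}$ applied to $u(t_1-T_*,x_1+\cdot)$ is at least $\theta-\delta>b$ at the point $T_*\xi$. These points fill $B_K$. So this profile is viable, a contradiction.
\end{proof}

\begin{lemma}\label{barrier} --
For $n$ large, and for all sites $x$ and all integers $k\ge0$,
\[
P(k\le\sigma\le k+1\hbox{ and the profile of $\eta_\sigma$ at $x$ is viable})\le e^{-\kappa'n}.
\]
\end{lemma}
\begin{proof}
Suppose that this fails along a sequence $(x_n,k_n)$. Move $x_n$ to the origin and condition on the event, which has entropy at most $\kappa'n$. Passing to a subsequence, apply Lemma \ref{limit} with $t_n\equiv0$ if $k_n$ is bounded, and with $t_n=k_n$ if $k_n\to\infty$. We may assume that $\sigma-t_n$ converges as well, to a time $\sigma_*$.

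Some realization of the limit has cost at most $\kappa'$ and has the following two properties: $u(\sigma_*)$ is in the closure of the viable set, and no translate of $u(t)$ is viable for $t<\sigma_*$. Continue it by $S_t$ after time $\sigma_*$. The result is an invading $a$-path of cost at most $\kappa'$. If $k_n$ is bounded, this contradicts $J_\rho(a)\ge J_\rho(\theta'')>\kappa'$.

If $k_n\to\infty$, we claim that the path emerges from 0. For $t<\sigma_*$,
\[
u(t)=\int_0^\infty e^{-r}e^{r\Delta}s(t-r)\,dr+\int_0^\infty e^{-r}e^{r\Delta}[(g-1)(s-u)](t-r)\,dr.
\]
Translate this identity by any points $(t_i,z_i)$ with $t_i\to-\infty$. The translates of the first term are equicontinuous. Those of the second term tend to 0 in $L^1_{\rm loc}(\R^d)$, locally uniformly in time, by \eqref{phi} and because the cost is finite. Along a subsequence, the translates of $u$ therefore converge strongly, and those of $s$ weakly, to a solution of \eqref{pde} on $\R$ with $g\equiv1$. No translate of this solution is ever viable, so it vanishes at time 0 by Lemma \ref{liouville}. Thus $u(t_i,z_i+\cdot)\to0$ in $\mathcal X$, which proves the claim.

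Lemma \ref{lower}, with $\theta''$ and $a$ in place of $\theta$ and $\theta'$, now gives $J_\rho(\theta'')\le\kappa'$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{decay} --
For $n$ large and all $t\ge0$, $\ P(\hbox{expansion and }\sigma>t)\le Ce^{-t/4}\,E\sum\eta_0$.
\end{lemma}
\begin{proof}
Take $\ep$ from Lemma \ref{lyap}. There are $T$ and $c$ such that, for $n$ large and from every initial configuration,
\begin{equation}\label{crowd}
P(\sigma>T\hbox{ and $x$ is crowded at time }T)\le e^{-cn}.
\end{equation}
Otherwise this event, with $x=0$, would have probability $e^{-o(n)}$ along a sequence with $T\to\infty$. Condition on it and apply Lemma \ref{limit} with $t_n=T$. The limit has $g\equiv1$, has no viable translate at negative times, and has average at least $\theta/2$ on $[-\ep,\ep]^d$ at time 0. This contradicts Lemma \ref{liouville}.

Let $V:=\sum(\eta+\eta^2)$ and let $Y_t$ be the number of crowded sites at time $t$. If $x$ is crowded at time $T$, an influence path reaches $x+\Lambda(\ep\ell)$ from a site $z$ with $\eta_0(z)>\theta/2$. There are at most $2V(\eta_0)/\theta$ such sites. For each of them, use \eqref{crowd} when $x\in z+\Lambda(n^3)$ and \eqref{speed} otherwise. This gives
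\[
E(Y_T;\,\sigma>T)\le\delta_nV(\eta_0)\quad\hbox{with }\delta_n\to0.
\]
Let $F(t):=E(V(\eta_t);\,\sigma>t)$. By the Markov property, $E(Y_s;\,\sigma>s)\le\delta_nF(s-T)$ for $s\ge T$. Lemma \ref{lyap} with $\omega\equiv1$ then yields
\[
F(t)\le e^{-(t-T)/2}F(T)+2\delta_n\int_T^te^{-(t-s)/2}F(s-T)\,ds\quad\hbox{for }t\ge T.
\]
Multiply by $e^{t/4}$ and take the supremum over a bounded interval. Once $8\delta_ne^{T/4}\le1/2$, we obtain $F(t)\le2e^{(T-t)/4}\sup_{[0,T]}F$. The expected mass grows at rate at most $1/\theta$, so $\sup_{[0,T]}F\le2e^{T/\theta}E\sum\eta_0$. Expansion requires $V(\eta_t)\ge\theta$, and Markov's inequality completes the proof.
\end{proof}

\head{Proof of Theorem \ref{main}} The properties of $\theta_c$ follow from Lemma \ref{cost}, since the generalized inverse of a strictly increasing function is continuous.

Suppose first that $\theta<\min(\rho,1/2)$, and take $a=\theta<b<\min(\rho,1/2)$. By the law of large numbers and \eqref{full}, $\eta_0$ is full at 0 with probability tending to one. Lemma \ref{takeover} gives $p\to1$. By symmetry, $p\to0$ when $\theta>\max(\rho,1/2)$. By symmetry and monotonicity in $\theta$, it remains to treat $\rho<\theta<1/2$.

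If $\theta>\theta_c$, choose $\kappa'$ with $\kappa<\kappa'<J_\rho(\theta-)$. Lemmas \ref{barrier} and \ref{decay} with $t=n^2$ give
\[
p(\theta,\rho)\le(n^2+1)Ne^{-\kappa'n}+CNe^{-n^2/4}\ \to\ 0.
\]
If $\theta<\theta_c$, choose $\theta'\in(\theta,\theta_c)$. As $J_\rho$ is finite and strictly increasing, there is $I'$ with $J_\rho(\theta')<I'<\kappa$. Intersect the event of Lemma \ref{lower} with the event that all influence paths ending in $\Lambda(n^2)$ at time $T$ stay in $\Lambda(n^3)$. By \eqref{speed}, the intersection has probability at least $e^{-I'n}/2$. It depends only on the initial states, clocks and coins touching $\Lambda(n^3)$. The torus contains at least $cN/n^{3d}$ independent translates of this event, so one of them occurs with probability tending to one. Then $\eta_T$ is full at some site, and Lemma \ref{takeover} gives $p\to1$. \hfill$\square$

\head{Proof of Theorem \ref{single} for $\theta<1/2$} We have seen that $J_0$ is positive and finite. Lemmas \ref{lower} and \ref{takeover} give $p(\theta,0)\ge e^{-I'n}/2$ for every $I'>J_0(\theta+)$ and $n$ large.

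For the upper bound, let $0<\kappa'<J_0(\theta-)$. By \eqref{speed}, the population stays in $\Lambda(n^4)$ up to time $n^2$, except with probability $e^{-n^2}$. A profile that vanishes on a large enough ball is not viable, so only the sites of $\Lambda(2n^4)$ need to be counted in Lemma \ref{barrier}. Together with Lemma \ref{decay}, this gives
\[
p(\theta,0)\le Cn^{4d+2}e^{-\kappa'n}+Ce^{-n^2/4},
\]
and the result follows by letting $\kappa'$ increase to $J_0(\theta-)$. \hfill$\square$

\head{Proof of Theorem \ref{fixed}} By symmetry we may assume that $\theta<1/2$. Fix $R$ large enough for Lemma \ref{takeover}. For every $k$ and every $\rho>0$, the initial configuration equals 1 on some translate of $\Lambda(k)$ with probability tending to one as $N\to\infty$. The result follows from the second part of that lemma by letting $k\to\infty$. \hfill$\square$

\end{document}
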